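\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\lspan}{\mathop{\rm span}\nolimits}
\newcommand{\e}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\aA}{{\cal A}}
\newcommand{\DD}{{\cal D}}
\newcommand{\KK}{{\cal K}}
\newcommand{\LL}{{\cal L}}
\newcommand{\MM}{{\cal M}}
\newcommand{\NN}{{\cal N}}
\newcommand{\OO}{{\cal O}}
\newcommand{\PP}{{\cal P}}
\newcommand{\WW}{{\cal W}}
\newcommand{\PPPP}{{\mathfrak P}}
\newcommand{\QQQQ}{{\mathfrak Q}}
\newcommand{\gggg}{{\mathfrak g}}
\newcommand{\hhhh}{{\mathfrak h}}
\newcommand{\uu}{{\mathbf u}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\lag}{\langle}
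\newcommand{\rag}{\rangle}
\newcommand{\dd}{{\textup d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Exponential mixing for finite-dimensional Schr\"odinger equations with a large nonlinearity and a single noise mode}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\textbf{Abstract.} We consider a nonlinear Schr\"odinger equation on
the unit sphere of $\C^n$ with a scalar multiplicative noise that is renewed
at integer times. Nersesyan proved exponential mixing in the variational norm
when the nonlinearity is small and sufficiently many modes of the noise are
excited. We allow an analytic Hamiltonian nonlinearity of any size and show
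that a single mode, constant on each time interval, gives exponential mixing
towards the uniform measure if and only if a Lie bracket condition holds. For a
small nonlinearity, the mode may be any positive function. For the Galerkin
approximation of order $n$ of the cubic Schr\"odinger equation with a
non-constant monotone or a generic polynomial potential, we find all the
non-zero coupling constants at which mixing fails. There are at most $n$ of
them.}

\tableofcontents

\section{Introduction}

This paper deals with the random equation
\begin{equation}\label{E:eq}
i\frac{\dd z}{\dd t}=\La z+G(z)+\beta(t)Bz+\e F(z),\qquad z\in\C^n.
\end{equation}
The matrices $\La$ and $B$ are Hermitian, the map $G:\C^n\to\C^n$ is
real-analytic, and $F:\C^n\to\C^n$ is of class $C^1$. Both $\lag G(z),z\rag$
and $\lag F(z),z\rag$ are real for every $z$, so that the norm of a solution
is conserved. The size of $G$ is arbitrary, but the field $iG$ is required to
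be divergence-free in $\C^n=\R^{2n}$. This is so for every Hamiltonian
nonlinearity $G=\partial h/\partial\bar z$ with real-valued $h$. The noise is
given by
\begin{equation}\label{E:noise}
\beta(t)=\eta_k(t-k)\quad\text{for } k\le t<k+1,\quad k\ge0,
\end{equation}
with independent identically distributed $\eta_k\in L^2:=L^2([0,1],\R)$. We
are interested in the Markov chain formed by the values $z(k)$ on the unit
sphere $S$.

Nersesyan \cite{N} studied this chain for $G=0$ and analytic $F$. Let $\la_j$
and $e_j$ be the eigenvalues and orthonormal eigenvectors of $\La$. His
hypotheses are that
\begin{equation}\label{E:old}
\la_1<\dots<\la_n,\qquad \lag Be_1,e_j\rag\ne0\quad\text{for } j=1,\dots,n,
\end{equation}
and that
\begin{equation}\label{E:series}
\eta_k=\sum_{j=1}^\infty b_j\xi_{jk}g_j .
\end{equation}
Here $\{g_j\}$ is an orthonormal basis of $L^2$, $\sum b_j^2<\infty$, and the
$\xi_{jk}$ are independent, satisfy $\E\xi_{jk}^2=1$, and have continuous
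densities that are positive at zero. He proved that there are $N$ and
$\e_0>0$, neither of them explicit, such that the chain is exponentially
mixing in the variational norm if $b_1,\dots,b_N\neq0$ and $|\e|<\e_0$.

Our main result, Theorem \ref{T:main}, contains this statement and improves it
in three respects.
\begin{itemize}
\item One can take $N=1$ if $g_1$ is constant, as it is for the trigonometric,
Legendre and Haar bases. In the setting of \cite{N}, one can also take $N=1$
if $g_1>0$ almost everywhere, and for an arbitrary basis if $n\ge2$ and the
spectrum of $\La$ lies outside a null set.
\item The equation may contain the large nonlinearity $G$, and the small term
$F$ need not be analytic.
\item Hypothesis (\ref{E:old}) is replaced by a bracket condition which, for
$\e=0$, is also necessary, whatever the noise.
\end{itemize}
Thus, for $\e=0$, if some noise of the form (\ref{E:noise}) drives all initial
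states to the uniform measure in the variational norm, then so does one
bounded random number per unit of time.

Let us recall the related literature. The use of controllability in the
ergodic theory of degenerate diffusions goes back to Arnold and Kliemann
\cite{AK}. For non-Gaussian noise, the closest work after \cite{N} is that of
Shirikyan \cite{Sh}. He proves exponential mixing in the variational norm for
equations on a compact manifold which are approximately controllable to a
point where the weak H\"ormander condition holds. His noise is decomposable
and has full support in $L^2$. Volume-preserving systems satisfying a bracket
condition are known to be controllable \cite{Lo,Ha}, so we claim no novelty
for the sufficiency of that condition when the noise has full support.
Shirikyan's criterion was extended to Poisson noise by Nersesyan and
Raqu\'epas \cite{NR}, and to constrained systems by Mertz, Nersesyan and
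Rissel \cite{MNR}. Gao and Kuksin \cite{GK} treat bounded noises with memory,
for dissipative systems whose linearization is controllable in one step. On
the deterministic side, piecewise constant controls are known to preserve
accessibility if the time step is small enough (Sontag and Sussmann
\cite{SS}) or, for bilinear systems, non-resonant (Sontag \cite{So}).

What distinguishes the present situation is that the time step is fixed,
resonances are allowed, and each step carries only one random parameter. Our
main point is that no accessibility is lost, because the field $-iBz$
generates isometries. For a constant profile, this follows from the invariance
of an autonomous field under its own flow, used at large amplitudes. For a
positive profile, we pass to imaginary amplitudes and use a convexity
estimate. Analyticity carries the information back to the amplitudes that the
noise actually takes. Conservation of volume and a spectral argument then take
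the place of the feedback stabilization used in \cite{N}.

As an application, we study the Galerkin approximations of the cubic
Schr\"odinger equation, which are treated in \cite{N} for small coupling
constants. We assume that the matrix $B$ of the potential has simple spectrum
and no invariant subspace in common with the Laplacian. This holds for all
non-constant monotone potentials and for almost all polynomial ones. Theorem
\ref{T:gal} states that, for any non-zero coupling constant, exponential
mixing holds unless an eigenvector of $B$ is a standing wave of the unforced
equation. This happens for at most $n$ values of the constant, and for these
values the stationary measure is not unique. We know of no earlier
verification of the bracket condition for this system without a smallness
assumption.

One question is left open. For $G=0$ and $n\ge2$, we do not know whether
\emph{every} non-zero profile $g_1$ suffices for \emph{every} pair $\La,B$
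satisfying (\ref{E:old}).

\bigskip
\noindent\textbf{Notation}

\medskip\noindent
The scalar product $\lag\cdot,\cdot\rag$ is linear in its first argument.\\
$m$ is the Riemannian volume on $S$, normalized by $m(S)=1$.\\
$\PP(S)$ is the set of Borel probability measures on $S$, and
$\|\mu_1-\mu_2\|_{var}$ is the supremum of $|\mu_1(A)-\mu_2(A)|$ over Borel
sets $A$.\\
$\DD(\xi)$ is the law of $\xi$, and $f_*\mu$ is the image of $\mu$ under $f$.\\
$\psi^*Z=(D\psi)^{-1}Z\circ\psi$ is the pull-back of a vector field $Z$ by a
diffeomorphism $\psi$.\\
For a space $\LL$ of vector fields on $S$, we put
$\LL(z)=\{Z(z):Z\in\LL\}\subset T_zS$.

\section{Main result}

\subsection{A criterion for exponential mixing}

For $u\in L^2$, let $\Phi^\e_u:S\to S$ be the time-one map of (\ref{E:eq})
with $\beta=u$. For $\uu=(u_1,\dots,u_k)$, put
$\Phi^\e_\uu=\Phi^\e_{u_k}\circ\dots\circ\Phi^\e_{u_1}$. By the standard
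theory of ordinary differential equations, $\Phi^\e_u$ is a
$C^1$ diffeomorphism, $\Phi^\e_u(z)$ is a $C^1$ function of $(\e,z,u)$, and
$\Phi^0_u(z)$ is analytic in $(z,u)$. For $\e=0$, the flow in $\C^n$ preserves
the norm and the Lebesgue measure. Hence $\Phi_u^0$ preserves $m$.

We write $P_k^\e(z,\cdot)$ for the law of
$\Phi^\e_{(\eta_0,\dots,\eta_{k-1})}(z)$ and set
$\PPPP_k^{\e*}\nu=\int P_k^\e(z,\cdot)\,\nu(\dd z)$. Stationary measures are
the fixed points of $\PPPP_1^{\e*}$. The first of our two conditions concerns
the noise.

\begin{condition}\label{C:noise}
The variable $\eta_0$ has the law of $\xi+\zeta$, where $\xi$ and $\zeta$ are
independent random variables in $L^2$. The variable $\xi$ takes values in a
finite-dimensional subspace $E\subset L^2$, and its law is not singular with
respect to the Lebesgue measure on $E$. Moreover,
$\pP\{\|\zeta\|_{L^2}<r\}>0$ for every $r>0$.
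\end{condition}

The basic example is $\eta_k=\xi_kg$, where $g$ is a fixed function and the
$\xi_k$ are uniformly distributed on an interval, however short. The noise
(\ref{E:series}) satisfies the condition with $E$ spanned by any finite set of
functions $g_j$ such that $b_j\ne0$. Indeed, a remote tail of the series is
small with positive probability by Chebyshev's inequality, and so is each of
the finitely many other terms.

The second condition concerns the vector fields
$$
X(z)=-i(\La z+G(z)),\qquad Y(z)=-iBz
$$
on $S$. Let $\LL$ be the smallest Lie algebra of vector fields such that
$Y\in\LL$ and $[X,\LL]\subset\LL$.

\begin{condition}\label{C:H}
$\LL(z)=T_zS$ for every $z\in S$.
\end{condition}

This is the weak H\"ormander condition. For $G=0$, it follows from
(\ref{E:old}) (see Remark \ref{R:old}). For its relation to the
controllability of linear quantum systems, see \cite{AD}.

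\begin{theorem}\label{T:main}
{\rm(i)} Let Condition \ref{C:H} hold. Then there is $\delta>0$, depending
only on $\La$, $B$ and $G$, with the following property. Assume that Condition
\ref{C:noise} holds and that, for some $g\in E$, we are in one of the
following cases:
\begin{itemize}
\item[\rm(a)] $g\equiv1$ or, more generally, $\|g-1\|_{L^2}<\delta$;
\item[\rm(b)] $G=0$ and $g>0$ almost everywhere;
\item[\rm(c)] $G=0$, $n\ge2$, the $2n-1$ numbers $1$ and
$e^{\pm i(\la_j-\la_1)}$, $2\le j\le n$, are distinct, and
$$
\lag Be_1,e_j\rag\int_0^1g(t)e^{i(\la_j-\la_1)t}\,\dd t\neq0,\qquad j=2,\dots,n.
$$
\end{itemize}
Then there are positive constants $\e_0$, $C$ and $c$ such that, for
$|\e|<\e_0$, system (\ref{E:eq}), (\ref{E:noise}) has exactly one stationary
measure $\mu\in\PP(S)$, and
\begin{equation}\label{E:mix}
\|\PPPP_k^{\e*}\nu-\mu\|_{var}\le Ce^{-ck}\quad\text{for all }\nu\in\PP(S),\ k\ge0.
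\end{equation}
The measure $\mu$ has a density with respect to $m$, and $\mu=m$ if $\e=0$.

{\rm(ii)} Let $\LL(z)\ne T_zS$ for some $z\in S$. Then, whatever the law of
$\eta_0$, we have $\|P_k^0(z,\cdot)-m\|_{var}=1$ for all $k\ge0$.
\end{theorem}

\begin{remark}
For any orthonormal basis, the projection of the function $1$ onto
$\lspan\{g_1,\dots,g_N\}$ satisfies (a) when $N$ is large. This recovers the
theorem of \cite{N} and extends it to $G\neq0$. For any $g\ne0$, the Fourier
transform of $g$ is a non-zero entire function. Hence, under (\ref{E:old}),
case (c) excludes only a null set of spectra $(\la_1,\dots,\la_n)$. Some
hypothesis on $E$ is needed in general: if $n=1$, $G=F=0$ and $\eta_k$ has
zero integral over $[0,1]$, then the chain is a deterministic rotation.
\end{remark}

\subsection{Proof of Theorem \ref{T:main}}

We rely on two lemmas, which are proved in Section \ref{S:lem}. In both, the
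hypotheses of assertion (i) are in force, with $\delta$ given by Theorem
\ref{T:con}. Write the absolutely continuous part of $\DD(\xi)$ as $a\ell$,
where $a\in(0,1]$ and $\ell$ is a probability measure on $E$. For
$\vv\in(L^2)^k$, let $Q_k^\e(z,\vv)\in\PP(S)$ be the image of
$\ell^{\otimes k}$ under the map $E^k\ni\uu\mapsto\Phi^\e_{\uu+\vv}(z)$. Put
$Q_k(z)=Q_k^0(z,0)$.

\begin{lemma}\label{L:cont}
There is $k_0\ge1$ such that, for $k\ge k_0$, all the measures $Q_k(z)$ are
absolutely continuous with respect to $m$, and the map
$(\e,z,\vv)\mapsto Q_k^\e(z,\vv)$ is continuous in the variational norm at
every point of $\{0\}\times S\times\{0\}$.
\end{lemma}

\begin{lemma}\label{L:equi}
There is $l\ge k_0$ such that $\|Q_l(z)-m\|_{var}\le\frac18$ for all $z\in S$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:main}]
\textbf{Step 1.} By the two lemmas and the compactness of $S$, there are
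$\e_0,r>0$ such that
$$
\|Q_l^\e(z,\vv)-m\|_{var}\le\tfrac14\quad
\text{for } z\in S,\ |\e|<\e_0,\ \max_j\|v_j\|_{L^2}<r.
$$
Let $p=(a\,\pP\{\|\zeta\|_{L^2}<r\})^l>0$. Let $R^\e(z)$ be the average of
$Q_l^\e(z,\vv)$ when $v_1,\dots,v_l$ are independent and have the law of
$\zeta$ conditioned on $\|\zeta\|_{L^2}<r$. Condition \ref{C:noise} gives
$P_l^\e(z,\cdot)\ge pR^\e(z)$, while $\|R^\e(z)-m\|_{var}\le\frac14$.
Therefore
\begin{equation}\label{E:dob}
\|P_l^\e(z,\cdot)-P_l^\e(z',\cdot)\|_{var}\le(1-p)+\frac p2=1-\frac p2
\end{equation}
for all $z,z'\in S$ and $|\e|<\e_0$.

\vspace{6pt}\textbf{Step 2.} By (\ref{E:dob}), the operator $\PPPP_l^{\e*}$ is
a contraction of ratio $1-p/2$ of the complete metric space $\PP(S)$. Let
$\mu$ be its fixed point. Then $\PPPP_1^{\e*}\mu$ is also a fixed point, so
$\mu$ is stationary. Uniqueness and (\ref{E:mix}) follow, since
$\PPPP_1^{\e*}$ does not increase the variational distance.

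As the maps $\Phi^\e_\uu$ are $C^1$ diffeomorphisms, the measures
$\PPPP_k^{\e*}m$ are absolutely continuous with respect to $m$. So is their
limit $\mu$. For $\e=0$ they are all equal to $m$. This proves (i).

\vspace{6pt}\textbf{Step 3.} To prove (ii), we apply Nagano's theorem (Theorem
\ref{T:nag}) to the Lie algebra $\R(X+\partial_t)\oplus\LL$ of analytic fields
on $S\times\R$. It partitions $S\times\R$ into leaves $\NN$ such that
\begin{equation}\label{E:leaf}
T_{(y,t)}\NN=\R\,(X(y)+\partial_t)\oplus\LL(y)\quad\text{for }(y,t)\in\NN.
\end{equation}
Let $z(t)$ solve (\ref{E:eq}) with $\e=0$, $z(0)=z$ and any locally integrable
$\beta$. The fields $X+\partial_t$ and $Y$ are tangent to the leaves, so the
equation for $(z(t),t)$ can be solved locally inside each leaf. By uniqueness,
the set of times spent in a given leaf is open. Hence $(z(t),t)$ stays in the
leaf $\NN$ through $(z,0)$.

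The function $t$ is a submersion on $\NN$. Thus $\NN\cap\{t=k\}$ is an
immersed submanifold of $S$ of dimension $\dim\LL(z)<\dim S$. It is an
$m$-null set which carries $P_k^0(z,\cdot)$.
\end{proof}

\subsection{Stationary measures in $\C^n$}

In \cite{N}, the constants $N$ and $\e_0$ depend on the radius of the sphere,
and the stationary measures on the whole of $\C^n$ are described only for the
linear equation. The hypothesis $1\in E$ does not involve the radius. Let
$m_r$ be the uniform probability measure on the sphere $S_r$ of radius
$r\ge0$.

\begin{corollary}\label{C:whole}
Let $\e=0$, and let Condition \ref{C:noise} hold with $1\in E$. Let $\nu$ be a
probability measure on $\C^n$, and let $\varrho$ be its image under
$z\mapsto\|z\|$. Assume that Condition \ref{C:H} holds on $S_r$ for
$\varrho$-almost every $r>0$. Then $\PPPP_k^{0*}\nu$ converges to
$\bar\nu=\int m_r\,\varrho(\dd r)$ in the variational norm. In particular,
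$\nu$ is stationary if and only if $\nu=\bar\nu$.
\end{corollary}

\begin{proof}
Rescaling $S_r$ to $S$ replaces $G$ by $r^{-1}G(r\,\cdot)$. So Theorem
\ref{T:main} shows that $\|P_k^0(z,\cdot)-m_{\|z\|}\|_{var}\to0$ for
$\nu$-almost every $z$, and we conclude by dominated convergence. The measure
$\bar\nu$ is stationary because each $m_r$ is.
\end{proof}

\section{Controllability results}\label{S:con}

Fix $g\in L^2$ and consider the system
\begin{equation}\label{E:con}
\dot z=X(z)+s\,g(t)Y(z),\qquad 0\le t\le1,
\end{equation}
in which the only control is the number $s\in\R$. Let $U_{s,t}:S\to S$ be its
flow from time $0$ to time $t$, and let $U_s=U_{s,1}=\Phi^0_{sg}$. We call $g$
\emph{effective} if for every $z\in S$ there is $k\ge1$ such that the map
\begin{equation}\label{E:end}
\R^k\to S,\qquad(s_1,\dots,s_k)\mapsto U_{s_k}\circ\dots\circ U_{s_1}(z)
\end{equation}
has a surjective differential at some point.

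\begin{theorem}\label{T:con}
Under Condition \ref{C:H}, there is $\delta=\delta(\La,B,G)>0$ such that $g$
is effective in each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)} of Theorem
\ref{T:main}.
\end{theorem}

The proof comes at the end of the section, after three lemmas. Let $\Gamma$ be
the group generated by the diffeomorphisms $U_s$, $s\in\R$. Variation of
constants gives
\begin{equation}\label{E:W}
W_s:=(DU_s)^{-1}\partial_sU_s=\int_0^1g(t)\,U_{s,t}^*Y\,\dd t.
\end{equation}
Let $\MM$ be the closure, in the $C^\infty$ topology, of the real vector space
spanned by the fields $\gamma^*W_s$ with $\gamma\in\Gamma$ and $s\in\R$. It is
invariant under $\Gamma$. Fields of this kind are a standard tool in
discrete-time control \cite{JS}. Assertion (ii) below is a form of the theorem
of Albertini and Sontag \cite{AS} on analytic systems with compact state
space; we include a short proof.

\begin{lemma}\label{L:M}
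\begin{itemize}
\item[\rm(i)] If $Z$ is a smooth field on $S$ and $U_s^*Z-Z\in\MM$ for all
$s$, then $[\MM,Z]\subset\MM$. In particular, $\MM$ is a Lie algebra.
\item[\rm(ii)] If $\MM(y)=T_yS$ for all $y\in S$, then $g$ is effective.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{Step 1.} In (i), the class of $Z$ modulo $\MM$ is fixed by the
generators of $\Gamma$, and hence by $\Gamma$. For $\gamma\in\Gamma$ and
$s\in\R$, the curve
$\gamma_\tau=\gamma^{-1}\circ U_s^{-1}\circ U_{s+\tau}\circ\gamma$ lies in
$\Gamma$. It starts from the identity with velocity $\gamma^*W_s$. Therefore
$$
[\gamma^*W_s,Z]=\lim_{\tau\to0}\tau^{-1}(\gamma_\tau^*Z-Z)\in\MM,
$$
the limit being in $C^\infty$. Linearity and continuity give (i).

\vspace{6pt}\textbf{Step 2.} Let $\Gamma_+$ be the semigroup generated by the
identity and the maps $U_s$. Let $\OO$ be the ring of real-analytic functions
on $S$, and let $\WW\subset\OO^{2n}$ be the $\OO$-module generated by the
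fields $\gamma^*W_s$ with $\gamma\in\Gamma_+$ and $s\in\R$. For each $s$ we
have $U_s^*\WW\subset\WW$. Hence the modules $(U_s^{-j})^*\WW$, $j\ge0$,
increase with $j$. The ring $\OO$ is Noetherian (Theorem \ref{T:fri}), so two
consecutive modules coincide, which means that $U_s^*\WW=\WW$. Thus $\WW$ is
invariant under the whole group $\Gamma$, and
\begin{equation}\label{E:forward}
\MM(y)=\lspan\{(\gamma^*W_s)(y):\gamma\in\Gamma_+,\ s\in\R\},\qquad y\in S.
\end{equation}

\vspace{6pt}\textbf{Step 3.} Fix $z\in S$. Choose $k$ and $(s_1,\dots,s_k)$ so
that the rank of (\ref{E:end}) is as large as possible. Let $y$ be the image
point, and let $R\subset T_yS$ be the range of the differential. Given
$\gamma=U_{r_j}\circ\dots\circ U_{r_1}\in\Gamma_+$ and $s\in\R$, consider the
longer sequence $(s_1,\dots,s_k,r_1,\dots,r_j,s)$. The range of the
corresponding differential contains the images of $R$ and of
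$(\gamma^*W_s)(y)$ under the isomorphism $D(U_s\circ\gamma)(y)$. By
maximality, $(\gamma^*W_s)(y)\in R$. Now (\ref{E:forward}) gives
$R\supset\MM(y)=T_yS$, which proves (ii).
\end{proof}

The next lemma says that the final state of a positive pulse depends on the
amplitude, except in a trivial case. Its proof uses logarithmic convexity, in
the spirit of Agmon and Nirenberg \cite{AN}. A related question for scalar
second-order equations was studied by Killip and Sims \cite{KS}.

\begin{lemma}\label{L:pulse}
Let $L$ and $M$ be Hermitian operators in a finite-dimensional Hilbert space,
and let $g\in L^2$ be positive almost everywhere. Let $w(t,s)$ solve
$$
i\partial_tw=(L+s\,g(t)M)w,\qquad w(0,s)=v.
$$
If $w(1,s)$ does not depend on $s\in\R$, then $Me^{-itL}v=0$ for all
$t\in[0,1]$.
\end{lemma}

\begin{proof}
\textbf{Step 1.} We may assume that $\|v\|=1$. For each $t$, the function
$w(t,\cdot)$ is entire, has no zeros, and satisfies
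\begin{equation}\label{E:type}
\|w(t,s)\|\le\exp\big(\|M\|\,\|g\|_{L^1}|\Im s|\big).
\end{equation}
By analytic continuation $w(1,\cdot)$ is constant, so $\|w(1,s)\|=1$ for all
$s\in\C$.

Take $s=i\tau$ with $\tau>0$, so that $\dot w=-iLw+\tau gMw$. Put
$$
p(t)=\frac{\lag Mw,w\rag}{\|w\|^2},\qquad
y(t)=\frac{\|(M-p)w\|}{\|w\|}\le\|M\|.
$$
Then $\frac{\dd}{\dd t}\log\|w\|=\tau gp$. Since $(M-p)w$ is orthogonal to
$w$,
\begin{align*}
\dot p=\frac{2\Re\lag\dot w,(M-p)w\rag}{\|w\|^2}
&\ge2\tau gy^2-2\|L\|y\\
&\ge-\min\Big\{2\|L\|\,\|M\|,\frac{\|L\|^2}{2\tau g}\Big\}.
\end{align*}
Let $\rho(\tau)$ be the integral of this minimum over $[0,1]$. By dominated
convergence, $\rho(\tau)\to0$ as $\tau\to\infty$. Moreover,
$p(t'')\ge p(t')-\rho(\tau)$ whenever $t''\ge t'$.

Fix $t$. If $p\le\rho(\tau)$ on $[0,t]$, then
$\log\|w(t,i\tau)\|\le\tau\rho(\tau)\|g\|_{L^1}$. Otherwise $p>0$ on $[t,1]$,
and $\|w(t,i\tau)\|\le\|w(1,i\tau)\|=1$. In both cases,
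\begin{equation}\label{E:zero}
\|w(t,i\tau)\|\le\exp\big(\tau\rho(\tau)\|g\|_{L^1}\big).
\end{equation}

\vspace{6pt}\textbf{Step 2.} Let $\alpha>0$. By (\ref{E:type}) and
(\ref{E:zero}), the function $e^{i\alpha s}w(t,s)$ is of exponential type and
is bounded on the real axis and on the positive imaginary axis. The
Phragm\'en--Lindel\"of principle, applied in the two upper quadrants and then
in the upper half-plane, shows that its norm is at most $1$ for $\Im s\ge0$.
Letting $\alpha\to0$, we get $\|w(t,s)\|\le1$ for $\Im s\ge0$. Replacing $M$
by $-M$ gives the same bound for $\Im s\le0$.

By Liouville's theorem, $w(t,s)=w(t,0)=e^{-itL}v$ for all $s$. The equation
now implies that $g(t)Me^{-itL}v=0$ for almost every $t$, and the lemma
follows.
\end{proof}

When $G=0$, all the fields above have the form $z\mapsto Az$ with a
skew-Hermitian matrix $A$, and we identify them with these matrices. The
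bracket becomes the commutator, up to sign, and $\gamma^*A=\gamma^{-1}A\gamma$.

\begin{lemma}\label{L:trans}
Let $n\ge2$, and let $\tau\in\R$ be such that the numbers $1$ and
$e^{\pm i\tau(\la_j-\la_1)}$, $2\le j\le n$, are distinct. Let $\hhhh$ be a
real Lie algebra of skew-Hermitian matrices which is invariant under
conjugation by $e^{i\tau\La}$. If some $A\in\hhhh$ satisfies
$\lag Ae_1,e_j\rag\neq0$ for $j=2,\dots,n$, then $\hhhh z=T_zS$ for all
$z\in S$.
\end{lemma}

\begin{proof}
Put $\theta_j=e^{i\tau(\la_j-\la_1)}$ and $a_j=\lag Ae_1,e_j\rag$. The real
space $\hhhh e_1$ contains $\sum_j\theta_j^ka_je_j$ for all $k\ge0$. Let
$x=\sum_j x_je_j$ be orthogonal to this space for the scalar product
$\Re\lag\cdot,\cdot\rag$. Then $\Re\sum_j\theta_j^ka_j\bar x_j=0$ for all
$k\ge0$, and the Vandermonde determinant gives $x_2=\dots=x_n=0$. Hence
$\hhhh e_1$ contains the complex span of $e_2,\dots,e_n$.

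Choose $A_1,A_2\in\hhhh$ with $A_1e_1=e_2$ and $A_2e_1=ie_2$. Then
$\lag(A_1A_2-A_2A_1)e_1,e_1\rag=-2i$, so $\hhhh e_1=T_{e_1}S$. The group
generated by $\exp\hhhh$ acts by isometries. The orbit of $e_1$ therefore
contains a ball of fixed radius around each of its points, and so it is the
whole of $S$. Since conjugation by this group preserves $\hhhh$, the lemma
follows.
\end{proof}

\begin{remark}\label{R:old}
Let $G=0$ and let (\ref{E:old}) hold. For $n\ge2$, Lemma \ref{L:trans} with
$\hhhh=\LL$, $A=iB$ and a small $\tau>0$ gives Condition \ref{C:H}. For $n=1$,
both conditions say that $B\ne0$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T:con}]
\textbf{Step 1.} Let $g\equiv1$. We claim that $\LL\subset\MM$. In this case
$U_{s,t}$ is the flow of the autonomous field $X+sY$, so it preserves this
field. In other words,
\begin{equation}\label{E:key}
U_{s,t}^*X-X=s\,(Y-U_{s,t}^*Y).
\end{equation}
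Write $U_{s,t}=e^{-istB}\circ\chi_{s,t}$. Then $\chi_{s,t}$ is the flow of the
time-dependent field $e^{istB}X(e^{-istB}z)$. As $e^{-istB}$ is unitary, each
$C^r$ norm of this field is bounded uniformly in $s$ and $t$. By Gronwall's
inequality, each $C^r$ norm of $U_{s,t}$ and of its inverse is bounded
uniformly in $s\in\R$ and $t\in[0,1]$. The same is then true of the left-hand
side of (\ref{E:key}). Dividing by $s$ and using (\ref{E:W}), we see that
$W_s\to Y$ in $C^\infty$ as $s\to\infty$. Thus $Y\in\MM$.

Now take $t=1$ and an arbitrary $s$ in (\ref{E:key}). The right-hand side
belongs to $\MM$, because $\MM$ is invariant under $\Gamma$. By Lemma
\ref{L:M}(i), $\MM$ is a Lie algebra and $[X,\MM]\subset\MM$. Hence
$\LL\subset\MM$, and $g\equiv1$ is effective by Lemma \ref{L:M}(ii).

For fixed $k$ and $(s_1,\dots,s_k)$, the surjectivity of the differential of
(\ref{E:end}) is an open condition on $(z,g)\in S\times L^2$. Since $S$ is
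compact, the effective functions form an open subset of $L^2$. This defines
$\delta$ and settles case (a).

\vspace{6pt}\textbf{Step 2.} In case (b), let $\gggg=\LL+\R\,i\La$ be the Lie
algebra generated by $i\La$ and $iB$. Then $\LL$ is an ideal of $\gggg$, and
it is generated as a Lie algebra by the matrices
$A(t)=e^{it\La}\,iB\,e^{-it\La}$, $t\in[0,1]$. Conjugation by $U_{s,t}$
preserves $\LL$, so (\ref{E:W}) gives $\MM\subset\LL$. We use the
Hilbert--Schmidt scalar product on matrices. The orthogonal complement in
$\gggg$ of any ideal is an ideal which commutes with it.

Let us show that $\MM$ is an ideal of $\gggg$. We may assume that
$d=\dim\MM\ge1$. Consider the $d$-th exterior power of the space of complex
$n\times n$ matrices. Let $L$ and $M$ be the Hermitian operators on it that
extend $A\mapsto\La A-A\La$ and $A\mapsto BA-AB$ by the Leibniz rule. Let
$A_1,\dots,A_d$ be an orthonormal basis of $\MM$, and let
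$v=A_1\wedge\dots\wedge A_d$. The solution in Lemma \ref{L:pulse} is
$$
w(t,s)=U_{s,t}A_1U_{s,t}^{-1}\wedge\dots\wedge U_{s,t}A_dU_{s,t}^{-1}.
$$
Conjugation by $U_s$ is an orthogonal transformation of $\MM$. Hence
$w(1,s)=\pm v$, and by continuity the sign does not depend on $s$. Lemma
\ref{L:pulse} gives $e^{itL}Me^{-itL}v=0$. This means that conjugation by
$e^{rA(t)}$, $r\in\R$, fixes $v$. It therefore preserves the complex span of
$A_1,\dots,A_d$, as well as its skew-Hermitian part $\MM$. Thus
$[A(t),\MM]\subset\MM$ for all $t\in[0,1]$, and so $[\LL,\MM]\subset\MM$.
Finally, the orthogonal complement of $\LL$ in $\gggg$ commutes with
$\MM\subset\LL$. So $\MM$ is an ideal of $\gggg$.

\vspace{6pt}\textbf{Step 3.} Write $\La=\La'+\La''$ and $B=B'+B''$, where
$i\La',iB'\in\MM$, and $i\La'',iB''$ belong to the orthogonal complement
$\MM^\perp$ of $\MM$ in $\gggg$. These two ideals commute. Hence
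$U_s=U_s'U_s''$ and $W_s=W_s'+W_s''$, where the primes refer to system
(\ref{E:con}) for the pairs $(\La',B')$ and $(\La'',B'')$. By (\ref{E:W}),
$W_s'\in\MM$ and $W_s''\in\MM^\perp$. Since $W_s\in\MM$, we get $W_s''=0$, so
$U_s''$ does not depend on $s$.

Lemma \ref{L:pulse}, applied in $\C^n$ to $\La''$, $B''$ and an arbitrary
vector, now gives $B''=0$. Thus the ideal $\MM$ contains $iB$, and $\MM=\LL$.
Case (b) follows from Lemma \ref{L:M}(ii).

\vspace{6pt}\textbf{Step 4.} In case (c), the Lie algebra $\MM$ is invariant
under conjugation by $U_0^{-1}=e^{i\La}$. It contains $W_0$, and (\ref{E:W})
gives
$$
\lag W_0e_1,e_j\rag=-i\lag Be_1,e_j\rag\int_0^1g(t)e^{i(\la_j-\la_1)t}\,\dd t\ne0,
\qquad j=2,\dots,n.
$$
We conclude by Lemma \ref{L:trans} with $\tau=1$ and Lemma \ref{L:M}(ii).
\end{proof}

\section{Proof of Lemmas \ref{L:cont} and \ref{L:equi}}\label{S:lem}

\begin{proof}[Proof of Lemma \ref{L:cont}]
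Let $O_k$ be the set of $z\in S$ for which the map
$f_z:E^k\to S$, $f_z(\uu)=\Phi^0_\uu(z)$, has a surjective differential
somewhere. The sets $O_k$ are open. They increase with $k$, because the maps
$\Phi_u^0$ are diffeomorphisms. They cover $S$, because $E$ contains an
effective function by Theorem \ref{T:con}. Hence $O_{k_0}=S$ for some $k_0$.

Let $k\ge k_0$ and $z\in S$. As $f_z$ is analytic, its differential is
surjective almost everywhere in $E^k$. If $(\e_j,z_j,\vv_j)\to(0,z,0)$, then
the maps $\uu\mapsto\Phi^{\e_j}_{\uu+\vv_j}(z_j)$ converge to $f_z$ in $C^1$ on
compact subsets of $E^k$. Both assertions now follow from Theorem
\ref{T:image}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:equi}]
\textbf{Step 1.} For a continuous function $f:S\to\C$, let $\QQQQ f(z)$ be the
integral of $f$ against $Q_{k_0}(z)$. By Lemma \ref{L:cont} and the
Arzel\`a--Ascoli theorem, $\QQQQ$ is a compact operator of norm $1$ in $C(S)$.
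Since the maps $\Phi^0_u$ preserve $m$, we have
$\int\QQQQ f\,\dd m=\int f\,\dd m$. In particular, the subspace $C_0$ of
functions with zero mean is invariant. The power $\QQQQ^j$ is given by the
measures $Q_{jk_0}(z)$. It therefore suffices to show that the spectral radius
of $\QQQQ$ in $C_0$ is less than $1$, and to take $l=jk_0$ with $j$ large.

\vspace{6pt}\textbf{Step 2.} Suppose that this spectral radius equals $1$. By
compactness, there are a non-zero $f\in C_0$ and $\theta\in\C$ such that
$|\theta|=1$ and $\QQQQ f=\theta f$. Then
$$
\int_S|f(y)-\theta f(z)|^2\,Q_{k_0}(z)(\dd y)=\QQQQ(|f|^2)(z)-|f(z)|^2.
$$
This function of $z$ is continuous and non-negative, and its mean is zero, so
it vanishes identically. As $Q_{k_0}(z)$ is absolutely continuous, the level
set $\{f=\theta f(z)\}$ has positive $m$-measure for every $z\in S$. Hence $f$
takes at most countably many values. Since $S$ is connected, $f$ is constant,
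and so $f=0$. This is a contradiction.
\end{proof}

\section{Application}\label{S:app}

We turn to the Schr\"odinger equation on $(0,1)$ with Dirichlet boundary
conditions, a bounded real potential $V$ of random amplitude, and a power
nonlinearity. Let $n\ge2$, let $H_n$ be the complex span of the functions
$e_j=\sqrt2\sin\pi jx$, $j\le n$, and let $\Pi_n$ be the orthogonal projection
onto $H_n$. The Galerkin system is
\begin{equation}\label{E:gal}
i\frac{\partial z}{\partial t}=-z''+\beta(t)\Pi_n(Vz)+\kappa\,\Pi_n(|z|^\sigma z),
\qquad z\in H_n,
\end{equation}
where $\kappa\in\R$. In this section $\La z=-z''$, $Bz=\Pi_n(Vz)$, and $S$ is
the unit sphere of $H_n$.

\begin{condition}\label{C:V}
The eigenvalues of $B$ are simple, and the only subspaces invariant under both
$\La$ and $B$ are $\{0\}$ and $H_n$.
\end{condition}

Under this condition, let $\omega_1<\dots<\omega_n$ be the eigenvalues of $B$,
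and let $\varphi_1,\dots,\varphi_n$ be corresponding real-valued orthonormal
eigenfunctions. Define
$$
\KK=\big\{\kappa\in\R:\ \La\varphi_j+\kappa\,\Pi_n(|\varphi_j|^\sigma\varphi_j)
\in\R\varphi_j\ \text{ for some } j\big\}.
$$
No $\varphi_j$ is an eigenvector of $\La$. Hence $0\notin\KK$, and each $j$
contributes at most one point. Thus \emph{$\KK$ has at most $n$ elements}.

\begin{theorem}\label{T:gal}
Let $\sigma=2$ or, more generally, $\sigma\in\{2,6,10,\dots\}$, and let
$\kappa\ne0$. Assume Condition \ref{C:V}, and Condition \ref{C:noise} with
$1\in E$.
\begin{itemize}
\item[\rm(i)] If $\kappa\notin\KK$, then Condition \ref{C:H} holds for
$G(z)=\kappa\,\Pi_n(|z|^\sigma z)$. Consequently, $m$ is the only stationary
measure of (\ref{E:gal}), (\ref{E:noise}) on $S$, and (\ref{E:mix}) holds with
$\mu=m$.
\item[\rm(ii)] If $\kappa\in\KK$, then there is more than one stationary
measure on $S$.
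\end{itemize}
\end{theorem}

Before the proof, we show that the hypothesis on $V$ is a mild one.

\begin{lemma}\label{L:V}
Condition \ref{C:V} holds for all $n\ge2$ if $V$ is monotone and non-constant
on $(0,1)$. For each $k\ge1$, it also holds for Lebesgue-almost every real
polynomial $V$ of degree at most $k$.
\end{lemma}

\begin{proof}
Let $V$ be monotone and non-constant. We claim that $H_{n-1}$ contains no
eigenvector of $B$. Let $\varphi\in H_{n-1}$ and $B\varphi=\omega\varphi$ with
$\omega\in\R$. There is $x_0\in[0,1]$ such that
$(V(x)-\omega)(\cos\pi x-\cos\pi x_0)$ does not change sign on $(0,1)$. The
function $\psi=(\cos\pi x-\cos\pi x_0)\varphi$ belongs to $H_n$, so
$$
0=\lag(B-\omega)\varphi,\psi\rag
=\int_0^1(V-\omega)(\cos\pi x-\cos\pi x_0)|\varphi|^2\,\dd x.
$$
Since $\varphi$ is analytic and $V\neq\omega$ on a set of positive measure,
$\varphi=0$. This proves the claim.

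An eigenspace of dimension at least two would intersect the hyperplane
$H_{n-1}$ non-trivially, so the spectrum of $B$ is simple. Next, suppose that a
non-trivial subspace is invariant under $\La$ and $B$. Then so is its
orthogonal complement, and both are spanned by some of the $e_j$. One of the
two lies in $H_{n-1}$ and contains an eigenvector of $B$, which is impossible.

The second requirement in Condition \ref{C:V} means that the graph with edges
$\{j,l\}$ such that $\lag Ve_j,e_l\rag\ne0$ is connected. Multiply the
discriminant of the characteristic polynomial of $B$ by those entries
$\lag Ve_j,e_l\rag$ that are non-zero for $V(x)=x$. The result is a polynomial
in the coefficients of $V$ which does not vanish at $V(x)=x$. Condition
\ref{C:V} holds outside its zero set.
\end{proof}

In Step 3 below, we isolate an extreme eigenvector for the bracket with a
diagonal element. For matrix Lie algebras, this device is classical; see
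Jurdjevic and Kupka \cite{JK}. Here it produces a power of a quadratic
monomial, and working on a single leaf allows us to take its root.

\begin{proof}[Proof of Theorem \ref{T:gal}]
\textbf{Step 1.} If $\kappa\in\KK$, then for some $j$ equation (\ref{E:gal})
leaves the circle $\{e^{i\theta}\varphi_j:\theta\in\R\}$ invariant and acts on
it by rotations. The uniform measure on this circle is stationary. So is $m$,
since the equation is Hamiltonian. This proves (ii).

To prove (i), put $q=\sigma/2+1$, which is an even integer, and use the
coordinates $z=\sum_jw_j\varphi_j$. To a complex polynomial $f$ in $w$ and
$\bar w$ we associate the complex vector field
$$
X_f=-i\sum_j\Big(\frac{\partial f}{\partial\bar w_j}\frac{\partial}{\partial w_j}
-\frac{\partial f}{\partial w_j}\frac{\partial}{\partial\bar w_j}\Big).
$$
With the Poisson bracket $\{f,f'\}=X_ff'$, we have
$[X_f,X_{f'}]=X_{\{f,f'\}}$. The field $Y$ corresponds to
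$\sum_j\omega_j|w_j|^2$, and $X$ corresponds to
$$
h=\lag\La z,z\rag+\frac\kappa q\int_0^1z^q\bar z^q\,\dd x.
$$

\vspace{6pt}\textbf{Step 2.} Fix $z_0\in S$, and let $\NN\subset S\times\R$ be
the leaf (\ref{E:leaf}) through $(z_0,0)$. Let $J$ be the set of indices $j$
such that $w_j$ does not vanish identically on $\NN$. As $\NN$ is a connected
analytic manifold, the product of the $w_j$, $j\in J$, is non-zero on a dense
subset of $\NN$. Let $H_J$ be the complex span of $\{\varphi_j:j\in J\}$, and
let $S_J=S\cap H_J$. Then $\NN\subset S_J\times\R$. Since $X+\partial_t$ is
tangent to $\NN$,
\begin{equation}\label{E:tan}
X(z)\in H_J\quad\text{for all }(z,t)\in\NN.
\end{equation}
If $J=\{j\}$, then $z_0=e^{i\theta}\varphi_j$, and (\ref{E:tan}) says that
$\kappa\in\KK$. So $J$ has at least two elements.

Let $h_J$ be the polynomial obtained from $h$ by setting $w_j=0$ for
$j\notin J$. By (\ref{E:tan}), $X=X_{h_J}$ at the points of $\NN$. Let $\aA$ be
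the set of complex polynomials $f$ in $w_j,\bar w_j$, $j\in J$, such that the
real and imaginary parts of $X_f$ are tangent to $\NN$. Here $X_f$ is regarded
as a field on $H_n\times\R$ with zero $t$-component.

The set $\aA$ is a complex vector space, stable under conjugation. It is
stable under products, because $X_{ff'}=fX_{f'}+f'X_f$. The bracket of two
fields tangent to $\NN$ is tangent to $\NN$, and this applies in particular to
$X_{h_J}+\partial_t$. Therefore
\begin{equation}\label{E:A}
\{\aA,\aA\}\subset\aA,\qquad\{\aA,h_J\}\subset\aA,\qquad
\sum_{j\in J}\omega_j|w_j|^2\in\aA.
\end{equation}

\vspace{6pt}\textbf{Step 3.} Suppose that $a=\sum_{l\in J}a_l|w_l|^2\in\aA$,
where the real numbers $a_l$ attain their minimum only at $l=p$ and their
maximum only at $l=j\ne p$. We claim that
\begin{equation}\label{E:claim}
w_j\bar w_p,\quad|w_j|^2,\quad|w_p|^2\in\aA.
\end{equation}
The operator $D=\{a,\cdot\}$ multiplies the monomial
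$w^\alpha\bar w^{\alpha'}$ by $-i\sum_la_l(\alpha_l-\alpha_l')$. Decompose
$h_J$ into eigenvectors of $D$. A component with non-zero eigenvalue can be
written as $P(D)h_J$, where $P$ is a polynomial with $P(0)=0$. By (\ref{E:A}),
it belongs to $\aA$.

The monomials of $h_J$ satisfy $|\alpha|=|\alpha'|\in\{1,q\}$. Hence the
component with eigenvalue $-iq(a_j-a_p)$ is
\begin{equation}\label{E:top}
\frac\kappa q\Big(\int_0^1(\varphi_j\varphi_p)^q\,\dd x\Big)(w_j\bar w_p)^q.
\end{equation}
The integral is positive, because $q$ is even and $\varphi_j,\varphi_p$ are
real-valued, analytic and non-zero. Thus $f^q\in\aA$ for $f=w_j\bar w_p$. Now
$X_{f^q}=qf^{q-1}X_f$, and $f\neq0$ on a dense subset of $\NN$. By continuity,
$f\in\aA$. It follows that $\aA$ contains
$$
|w_j|^2-|w_p|^2=i\{f,\bar f\}
\quad\text{and}\quad
(|w_j|^2+|w_p|^2)^2=(|w_j|^2-|w_p|^2)^2+4f\bar f.
$$
Taking a root in the same way, we get $|w_j|^2+|w_p|^2\in\aA$. This proves
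(\ref{E:claim}).

\vspace{6pt}\textbf{Step 4.} Let $p=\min J$. We prove (\ref{E:claim}) for all
$j\in J\setminus\{p\}$ by descending induction. Suppose that it holds for all
indices of $J$ larger than $j$; for $j=\max J$ this assumption is void. Then,
by (\ref{E:A}),
$$
a=\sum_{l\in J,\ l\le j}\omega_l|w_l|^2
+\frac{\omega_p+\omega_j}2\sum_{l\in J,\ l>j}|w_l|^2\in\aA,
$$
and Step 3 applies to $a$. This completes the induction.

For distinct $j,l,p$ we have $\{w_j\bar w_p,w_p\bar w_l\}=-iw_j\bar w_l$. So
$\aA$ contains all Hermitian forms on $H_J$. Their fields generate the unitary
group of $H_J$, which is transitive on $S_J$. In view of (\ref{E:leaf}), we
conclude that $\NN$ is open in $S_J\times\R$ and that
\begin{equation}\label{E:full}
\LL(z_0)=T_{z_0}S_J.
\end{equation}

\vspace{6pt}\textbf{Step 5.} It remains to show that $H_J=H_n$. Let
$r\notin J$. By (\ref{E:tan}), the function
$$
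\lag\La z,\varphi_r\rag+\kappa\int_0^1z^q\bar z^{q-1}\varphi_r\,\dd x
$$
vanishes on a non-empty open subset of $S_J$. By analyticity, it vanishes on
$S_J$. Given $l\in J$, choose $j\in J\setminus\{l\}$, and differentiate at
$z=\varphi_j$ in the tangent directions $\varphi_l$ and $i\varphi_l$. With
$I=\int_0^1\varphi_j^{2q-2}\varphi_l\varphi_r\,\dd x$, we obtain
$$
\lag\La\varphi_l,\varphi_r\rag+(2q-1)\kappa I=0,\qquad
\lag\La\varphi_l,\varphi_r\rag+\kappa I=0.
$$
As $q>1$, this gives $\lag\La\varphi_l,\varphi_r\rag=0$. Thus $H_J$ is
invariant under $\La$ as well as $B$, and $H_J=H_n$ by Condition \ref{C:V}.
Since $z_0$ was arbitrary, (\ref{E:full}) is Condition \ref{C:H}. The rest of
(i) follows from Theorem \ref{T:main} with $\e=0$.
\end{proof}

The sphere of radius $r$ corresponds to the coupling constant
$\kappa r^\sigma$. Hence, under the hypotheses of Theorem \ref{T:gal},
Corollary \ref{C:whole} applies to every measure on $H_n$ that gives no mass
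to at most $n$ exceptional spheres.

\begin{example}
Let $V(x)=x$ and $\sigma=2$. Hypothesis (\ref{E:old}) fails for $n\ge3$, since
$\lag xe_1,e_3\rag=0$, but Condition \ref{C:V} holds by Lemma \ref{L:V}. In
the basis $\{e_j\}$, the matrices $\pi^2(B-\frac12)$ and $\pi^{-2}\La$ have
rational entries, and the integral of a product of four functions $e_j$ is
rational. Hence $\varphi_j$, $\pi^{-2}\La\varphi_j$ and $\Pi_n(\varphi_j^3)$
have algebraic coordinates. Every element of $\KK$ is therefore a non-zero
algebraic multiple of $\pi^2$, and so it is transcendental. In particular, for
$\kappa=\pm1$ the Galerkin approximations of all orders $n\ge2$ are
exponentially mixing.
\end{example}

\begin{example}
Let $V(x)=x^2$, $\sigma=2$ and $n=2$. The eigenvectors of $B$ are $ae_1+be_2$
and $-be_1+ae_2$, where $a^2+b^2=1$, $ab\ne0$ and $a^2\ne b^2$. Since
$$
\Pi_2\big((ae_1+be_2)^3\big)=\big(\tfrac32a^2+3b^2\big)ae_1+\big(\tfrac32b^2+3a^2\big)be_2,
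$$
we find $\KK=\{\pm2\pi^2/(b^2-a^2)\}$. Here (\ref{E:old}) holds. So the
smallness assumption cannot simply be deleted from the theorem of \cite{N}.
\end{example}

\begin{remark}
The parity of $q$ was used only in (\ref{E:top}). For
$\sigma\in\{4,8,\dots\}$, Theorem \ref{T:gal} therefore holds under the
additional hypothesis that none of the integrals in (\ref{E:top}) vanishes,
which we have not verified. For an arbitrary real $\sigma>0$, the map
$F(z)=\Pi_n(|z|^\sigma z)$ is of class $C^1$. Hence, if (\ref{E:old}) holds,
Theorem \ref{T:main} with $G=0$ and $\e=\kappa$ gives exponential mixing for
small $|\kappa|$ in each of the cases (a), (b) and (c).
\end{remark}

\section{Appendix}

We collect three known results used above. The first is due to Nagano
\cite{Na}, and the second is a special case of a theorem of Frisch \cite{Fr}.

\begin{theorem}\label{T:nag}
Let $\LL$ be a Lie algebra of analytic vector fields on a real-analytic
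manifold. Then the manifold is partitioned into connected, injectively
immersed analytic submanifolds $\NN$, called leaves, such that
$T_y\NN=\LL(y)$ for every $y\in\NN$.
\end{theorem}

\begin{theorem}\label{T:fri}
The ring of real-analytic functions on a compact real-analytic manifold is
Noetherian.
\end{theorem}

The third concerns images of measures. More general results of this type can
be found in \cite{ABP,AKSS}. We prove the version that we need.

\begin{theorem}\label{T:image}
Let $f,f_j:\R^d\to S$ be $C^1$ maps such that $f_j\to f$ in $C^1$ on compact
sets and $Df$ is surjective almost everywhere. Let $\nu$ be an absolutely
continuous probability measure on $\R^d$. Then $f_*\nu$ is absolutely
continuous with respect to $m$, and $\|(f_j)_*\nu-f_*\nu\|_{var}\to0$.
\end{theorem}

\begin{proof}
The set $O$ on which $Df$ is surjective is open and has full measure. Near a
point of $O$, use a chart of $S$ and choose a linear map
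$\pi:\R^d\to\R^{d-\dim S}$ such that $\tilde f=(f,\pi)$ has an invertible
differential at this point. On a small closed ball around it, $D\tilde f$ is
uniformly close to a fixed invertible matrix. For large $j$, so is the
differential of $\tilde f_j=(f_j,\pi)$. All these maps are then
diffeomorphisms of the ball onto their images.

Taking images does not increase the variational distance. By approximation in
$L^1$ and a partition of unity, we may therefore assume that $\nu$ has a
continuous density supported in the interior of one such ball. By the change
of variables formula, the measures $(\tilde f_j)_*\nu$ have densities that
converge pointwise to a density of $\tilde f_*\nu$. By Scheff\'e's lemma, they
converge in $L^1$. Projecting onto the first factor gives both assertions.
\end{proof}

\end{document}
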